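# Invariant domain preservation without a CFL condition for hybrid point-value and cell-average schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Cui, Abgrall and Wu proved that a forward Euler stage of a hybrid (Active Flux/PAMPA) scheme preserves a convex invariant domain under a CFL condition determined by a cell average decomposition. We remove the CFL condition, the decomposition and the restriction to SSP time stepping. We construct a local conservative flux correction that works for every time step, order, dimension and polytopal mesh. Its error estimates are uniform up to the boundary of the invariant domain for scalar laws, for systems with polyhedral domains, and for the Euler equations including vacuum. For scalar laws the constant is exactly one. We also show that the stencil radius and the exponents in the estimates are optimal, and that no stage-by-stage argument can remove the CFL condition.

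## 1. Previous results and what is new

Consider
$$\partial_tu+\nabla\cdot F(u)=0,\qquad u\in\mathbb R^m,\quad F(u)\in\mathbb R^{m\times d},$$
with a nonempty closed convex set $G$ of admissible states. A scheme is invariant-domain preserving (IDP) if it keeps its states in $G$. See [16] for a survey.

The main theorem of Ding, Cui, Abgrall and Wu [1] concerns a hybrid forward Euler stage with scaled traces and the Lax–Friedrichs flux. It states that the stage is IDP if
$$\Delta t\le\min_K\mu_K/(2\alpha_K).$$
Here $\alpha_K$ is a wave-speed bound and $\mu_K$ comes from a cell average decomposition. The theorem extends to strong-stability-preserving (SSP) Runge–Kutta methods and is realized for third-order schemes in two dimensions. Its accuracy estimates contain a factor $1/s_0$, where $s_0$ is the slack of the cell average in the constraints defining $G$.

The other closest results are as follows.

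- In the Zhang–Shu framework [2], the decomposition can be optimized [3, 4]. The resulting Courant number still decays like $k^{-2}$ in the polynomial degree $k$.
- Flux limiting and convex limiting [5, 6, 7] rely on a low-order IDP scheme. They inherit its CFL condition or require a global implicit solve.
- Global projection limiters (see [8]) need no CFL condition and have an accuracy theory. They couple all cells and enforce only global conservation.
- Guermond's redistribution limiter [9] is local, but is not guaranteed to finish in a mesh-independent number of iterations.
- The patch limiter of Wu and Sun [10] is local and needs no SSP structure. It applies to compact single-step DG methods under time-step conditions. Its accuracy at active bounds is proved for scalar laws.

To my knowledge, the construction below is the first to combine locality, local conservation, unconditional IDP and proved accuracy at active bounds. The accuracy results include systems.

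We use several known ideas. The treatment of point values is that of [1]. Spacelike fronts come from tent pitching (see [11]), and conservative redistribution from repair methods [12, 9, 10]. The shifted grids in §3 are a standard device from dimension theory. Lemma 3 uses sign-compatible decompositions as in [13].

## 2. Setting and results

### Mesh and data

The domain is $\mathbb R^d$ or a periodic cube. Physical boundaries are treated in §7. The mesh is any locally finite partition into closed polytopes $K$ of diameter at most $h$. Cells need not be convex or shape-regular, and may be arbitrarily small.

As in [1], point values are advanced in transformed variables and mapped back by a map $\mathcal B$ whose range is admissible, such as the barrier–Legendre inverse of [1]. They are therefore admissible for every time step. Only the cell averages require an argument.

Let $U_K\in G$ be the old averages. The *flux data* of a step are integrable functions $\mathcal F_K$ on $\partial K\times(0,\Delta t)$, with $\mathcal F_K=-\mathcal F_{K'}$ on common faces. The uncorrected update is
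$$V_K=U_K-\frac1{|K|}\int_{\partial K}\int_0^{\Delta t}\mathcal F_K\,dt\,ds .$$

Hybrid schemes supply such data directly. With the continuous physical flux, $F$ and its Jacobians are evaluated only at point values. Hence any explicit Runge–Kutta method is well defined, even if its stage averages leave $G$. On each face, one interpolates the physical flux of a dense output of the point values, and adds a constant so that the integral equals the scheme's flux.

### Front families

Fix a parameter $\alpha>0$. A *front family* consists of nonempty closed convex sets $G(q)$, for $q\in\mathbb R^d$ with $|q|\le1/\alpha$, such that $G(0)=G$ and
$$G(\theta q+(1-\theta)q')=\theta G(q)+(1-\theta)G(q'),\qquad 0\le\theta\le1. \tag{1}$$
The constant family $G(q)=G$ is always a front family.

An exact solution $u$, with $u$ and $F(u)$ locally Lipschitz, is *causal* if at every $(x,t)$
$$u-F(u)q\in G(q)\qquad\text{for all }|q|\le1/\alpha .$$
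This is a Lax–Friedrichs splitting property. We need it only for accuracy. There are three main examples.

1. *Polyhedral domains.* Let $G=\{u:a_j\cdot u\ge b_j\ \forall j\}$, with finitely many constraints. Suppose that there are $z_j\in\mathbb R^d$ with
$$|F(u)^Ta_j-z_j|\le\alpha\,(a_j\cdot u-b_j)\qquad(u\in G).\tag{2}$$
This is assumption (A5) of [1] with a uniform speed. Put $G(q)=\{w:a_j\cdot w\ge b_j-z_j\cdot q\ \forall j\}$. Then every $G$-valued solution is causal (Lemma 2). For a scalar law, (2) holds when $\alpha$ is a Lipschitz constant of $F$ on $G$.

2. *The ideal-gas Euler equations.* Here $G=\{(\rho,\mathbf m,E):\rho,E\ge0,\ |\mathbf m|^2\le2\rho E\}$. With the constant family, a solution is causal if $|v|+c\le\alpha$, where $v$ is the velocity and $c$ the sound speed (§5).

3. *Arbitrary $G$.* With the constant family, a $G$-valued solution at distance at least $2s$ from $\partial G$ is causal if $\alpha\ge\sup\|F(u)\|/s$. It also satisfies the ball condition in Theorem 1(b).

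### Main theorem

Let $\bar u_K(t)$ be the exact cell averages, and define the data error
$$\varepsilon_K=|U_K-\bar u_K(0)|+\frac1{|K|}\int_{\partial K}\int_0^{\Delta t}|\mathcal F_K-F(u)n_K|\,dt\,ds .$$
The uncorrected update satisfies $|V_K-\bar u_K(\Delta t)|\le\varepsilon_K$.

For a finite set $A$ of cells, put $\|X\|_A=\sum_{K\in A}|K||X_K|$. Let $A^+$ be the set of cells within distance
$$R=C_d(\alpha\Delta t+h)$$
of $A$. Throughout, $C_d$ denotes constants depending only on $d$.

**Theorem 1.** Fix a front family. For every mesh, every $\Delta t>0$, all $U_K\in G$ and all flux data, the correction of §3 produces averages $W_K$ in $d+1$ sweeps over disjoint patches. It has the following properties.

**(a) Unconditional IDP, conservation and locality.** We have $W_K\in G$ and
$$W_K=V_K-\frac1{|K|}\sum_{K'}J_{KK'},\qquad J_{KK'}=-J_{K'K},$$
where $K'$ runs over the face neighbours of $K$. Both $W_K$ and $J_{KK'}$ depend only on the data in $\{K\}^+$. Thus the hybrid step keeps both averages and point values admissible for every $\Delta t$.

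In (b) and (c), $u$ is any causal solution.

**(b) No correction away from $\partial G$.** Suppose that, over the cells of $A^+$, each $G(q)$ contains the closed ball of radius $s$ about $u-F(u)q$. If $\varepsilon_K\le s$ on $A^+$, then $W=V$ on $A$.

**(c) Accuracy up to $\partial G$.** If the sets $G(q)$ are polyhedra with fixed normals $a_j$, then
$$\|W-\bar u(\Delta t)\|_A\le C\,\|\varepsilon\|_{A^+}.\tag{3}$$
The constant $C$ depends only on $d$ and the normals. For scalar laws, $C=1$.

The constant in (3) is independent of the mesh, the time step, the polynomial degree, the derivatives of $u$ and the distance to $\partial G$. On a quasi-uniform mesh at any bounded Courant number, taking $A=\{K\}$ shows that $\varepsilon=O(h^{k+1})$ gives an $O(h^{k+1})$ error in every cell. Part (b) and example 3 cover, for arbitrary $G$, the interior regime in which [1] proves accuracy.

### The Euler equations

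For the Euler cone we use a Bures metric $\beta$, defined in §5. It satisfies
$$\beta(u,u')^2\le C_d|u-u'|,\qquad |u-u'|\le C_d\big(|u'|^{1/2}\beta(u,u')+\beta(u,u')^2\big).\tag{4}$$
Put $D_A(X,Y)^2=\sum_{K\in A}|K|\,\beta(X_K,Y_K)^2$.

**Theorem 2.** Let $u$ be a causal Euler solution for the constant family. Vacuum and zero pressure are allowed.

**(i)** The Euler version of the correction satisfies Theorem 1(a), (b) and
$$\|W-\bar u(\Delta t)\|_A\le C_d\Big(\|\bar u(\Delta t)\|_A^{1/2}\|\varepsilon\|_{A^+}^{1/2}+\|\varepsilon\|_{A^+}\Big).\tag{5}$$

**(ii)** Parametrize states by $w=(r,v,c)$, with $\rho=r^2$ and $p=r^2c^2/\gamma$. Suppose that the exact $w$ and a Borel space-time predictor $\tilde w$ take values in
$$\mathcal K=\{|r|\le r_0,\ |v|+|c|\le\alpha/2\}.$$
The Euler version with targets computed from $\tilde w$ satisfies Theorem 1(a), counting $\tilde w$ among the data, and
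$$D_A(W,\bar u(\Delta t))\le D_{A^+}(U,\bar u(0))+C\,|A^+|^{1/2}\sup_{A^+\times[0,\Delta t]}|\tilde w-w| .\tag{6}$$
Here $|A^+|$ is the total volume, and $C=C(d,\gamma,\alpha,r_0)$.

Thus, when the averages are measured in $D$, the full order of the predictor is retained through vacuum, and the old error enters with constant one.

### Sharpness

**Theorem 3.** The following statements hold on uniform grids of width $h$.

**(i) The stencil radius is optimal up to a constant.** Consider $u_t+u_x=0$ with $G=[0,1]$ and $\Delta t=Nh$. Any IDP update in flux form that is exact when $\varepsilon=0$ has a flux depending on data at distance at least $\Delta t-h$.

**(ii) Polyhedrality is necessary in (3).** Let $G$ be compact and not a polytope. For the periodic system $u_t+u_x=0$ with $\Delta t=h/2$ and an even number of cells, no conservative IDP update satisfies (3) for all $G$-valued solutions, with any constant. This includes nonlocal updates.

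**(iii) The exponent $1/2$ in (5) is optimal** for $d\ge2$, among all conservative IDP updates.

**(iv) Stage-by-stage IDP requires a CFL condition.** Consider $u_t+u_x=0$ with $G=[0,1]$. Let $r\ge1$ be an integer and fix
$$\frac{\Delta t}{h}=\nu>\nu_r:=\frac1{(r+1)\sqrt{r(r+2)}} .$$
There are $c_0>0$ and $G$-valued data $u_0^h$, bounded in every $C^n$ uniformly for small $h$, with the following property. Every IDP flux-form update of the exact averages has a numerical flux $\hat f_j$ with $|\hat f_j-u_0^h(jh)|\ge c_0h^{2r}$.

By (iv), a forward Euler stage with uniformly third-order fluxes cannot be IDP beyond $\nu=1/(2\sqrt3)$, whatever the limiter, flux or decomposition. For degree $k$ the barrier is $O(k^{-2})$. This is why we correct the complete time step.

## 3. The correction

### Fronts and patches

Put $L=d+1$ and $\lambda=2\alpha\Delta t+h$. For $l=1,\dots,L$, define
$$\Gamma_l=\{x:\ x_i\in l\lambda+L\lambda\mathbb Z\text{ for some }i\},$$
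$$\phi_l(x)=\min\{\Delta t,\ \alpha^{-1}(\operatorname{dist}(x,\Gamma_l)-h/2)_+\}.$$
The *fronts* are $\tau_0=0$ and $\tau_l=\max(\tau_{l-1},\phi_l)$. They are piecewise linear, with $|\nabla\tau_l|\le1/\alpha$.

Each coordinate $x_i$ lies at distance less than $\lambda/2$ from at most one point of $\lambda\mathbb Z$. So at most $d$ indices $l$ satisfy $\operatorname{dist}(x,\Gamma_l)<\lambda/2$. For any remaining index, $\phi_l(x)=\Delta t$. Hence $\tau_L\equiv\Delta t$.

The set $\{\phi_l>0\}$ is a union of open cubes $Q$ of side $L\lambda-h$. A *level-$l$ patch* is the set of cells meeting one such cube. Points in different cubes are more than $h$ apart, so the patches of one level are disjoint. Each patch has diameter at most $\sqrt d\,L\lambda+2h$. It is connected through faces, because removing finitely many polytopes of dimension at most $d-2$ does not disconnect $Q$.

In the periodic case, if $L\lambda$ is at most the period, enlarge $\lambda$ by a factor less than two so that $L\lambda$ divides the period. Otherwise take $\tau_1=\dots=\tau_L=\Delta t$, with the whole mesh as a single patch at level one and no later patches.

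Define
$$q_K^l=\frac1{|K|}\int_K\nabla\tau_l\,dx,\qquad G_K^l=G(q_K^l),$$
$$V_K^l=U_K-\frac1{|K|}\int_{\partial K}\int_0^{\tau_l(x)}\mathcal F_K\,dt\,ds.\tag{7}$$
For a causal solution, define also
$$u_K^l=\frac1{|K|}\int_K\big[u-F(u)\nabla\tau_l\big](x,\tau_l(x))\,dx.\tag{8}$$
At the first and last levels we have $G_K^0=G_K^L=G$, $V^0=U$, $V^L=V$, $u^0=\bar u(0)$ and $u^L=\bar u(\Delta t)$.

**Lemma 1.**

1. $u_K^l\in G_K^l$.
2. If $K$ lies in no level-$l$ patch, then $G_K^l$, $V_K^l$ and $u_K^l$ equal their values at level $l-1$. For a level-$l$ patch $P$, the sums
$$\sum_{K\in P}|K|G_K^l,\qquad \sum_{K\in P}|K|V_K^l,\qquad\sum_{K\in P}|K|u_K^l$$
equal their values at level $l-1$.
3. Let $\delta^0=V^0-u^0$ and $\delta^l=(V^l-u^l)-(V^{l-1}-u^{l-1})$. Then $\sum_{l=0}^L|\delta_K^l|\le\varepsilon_K$. In particular, $|V_K^l-u_K^l|\le\varepsilon_K$.

*Proof.* By (1), the graph $\{(q,w):w\in G(q)\}$ is convex. A convex set in finite dimensions contains the mean of every integrable function with values in it. Causality now gives statement 1.

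The Lipschitz field $g(x)=\int_0^{\tau_l(x)}F(u(x,t))\,dt$ satisfies
$$\nabla\cdot g=u(x,0)-[u-F(u)\nabla\tau_l](x,\tau_l(x)).$$
Integrating over $K$ shows that $u_K^l$ is given by (7), with $U_K$ replaced by $\bar u_K(0)$ and $\mathcal F_K$ by $F(u)n_K$. The regions $\tau_{l-1}(x)<t<\tau_l(x)$ are disjoint, so statement 3 follows.

The difference $\tau_l-\tau_{l-1}$ vanishes on cells outside the level-$l$ patches and on the outer boundary of each patch. Interior face fluxes cancel. This proves statement 2, except for the patch sum of sets.

For that sum, the divergence theorem gives $\sum_P|K|q_K^l=\sum_P|K|q_K^{l-1}$. Write this common value as $|P|\bar q$. By (1), the sum of sets equals $|P|\,G(\bar q)$ at both levels. ∎

### The algorithm

Set $W^0=U$. For $l=1,\dots,L$, leave the cells outside the level-$l$ patches unchanged. On each level-$l$ patch $P$, choose *targets* $Y_K^l\in G_K^l$. Let $(W_K^l)_{K\in P}$ be a point nearest to $Y^l$ in
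$$\mathcal A_P=\Big\{(X_K):\ X_K\in G_K^l,\ \ \sum_{K\in P}|K|X_K=\sum_{K\in P}|K|W_K^{l-1}\Big\}.$$
Ties are broken by a fixed rule using only the patch data. The output is $W=W^L$.

Write $Z^l=W^{l-1}+V^l-V^{l-1}$, and let $\Pi$ denote Euclidean projection. There are two versions.

- *Standard version:* use $Y_K^l=\Pi_{G_K^l}Z_K^l$ and the norm $\|\cdot\|_P$.
- *Euler version:* use $Y_K^l=\Pi_GV_K^l$ and the distance $D_P$. In Theorem 2(ii), define $Y_K^l$ instead by (8), with the predicted state in place of $u$.

For a scalar law with bounded $G$, the patch step is explicit. One clips $Z^l$, then moves all values by a common fraction towards their upper or lower bounds until the total is correct. For Euler, Lemma 4 gives an explicit formula. In general the patch step is a finite-dimensional convex program.

### Proof of Theorem 1(a) and (b), for both versions

Suppose $W_K^{l-1}\in G_K^{l-1}$ for all $K$. By Lemma 1,
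$$\sum_P|K|W_K^{l-1}\in\sum_P|K|G_K^{l-1}=\sum_P|K|G_K^l .$$
Thus $\mathcal A_P$ is nonempty, whatever the time step and flux data. It is closed, and it is compact in the Euler case, so a nearest point exists. By induction, $W_K\in G_K^L=G$.

The vectors $r_K=|K|(Z_K^l-W_K^l)$ sum to zero over $P$. Fix a spanning tree of the face-adjacency graph of $P$. For a tree edge $KK'$, let $J_{KK'}^l$ be the sum of $r$ over the component containing $K$ after that edge is deleted. Put $J^l=0$ on all other faces. Then $J^l$ is antisymmetric and $\sum_{K'}J^l_{KK'}=r_K$. Summing over $l$ gives the flux form, with $J=\sum_lJ^l$.

Given $A$, put $A_L=A$. Obtain $A_{l-1}$ from $A_l$ by adding every level-$l$ patch that contains a cell of $A_l$. Then $A_{l-1}$ is a disjoint union of level-$l$ patches and cells unchanged at level $l$. So the level-$l$ computation on $A_{l-1}$ uses only values on $A_{l-1}$. The bound on patch diameters gives $A_0\subset A^+$. This proves (a).

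For (b), average the inclusion $u-F(u)\nabla\tau_l+\xi\in G(\nabla\tau_l)$ as in Lemma 1. We get $u_K^l+\xi\in G_K^l$ whenever $|\xi|\le s$. Hence $V_K^l\in G_K^l$ on $A^+$.

If $W^{l-1}=V^{l-1}$ on $A_{l-1}$, then $Y^l=V^l\in\mathcal A_P$ on each of its patches. Therefore $W^l=V^l$ on $A_{l-1}\supset A_l$. Induction proves (b). ∎

## 4. Polyhedral domains

**Lemma 2.** Under (2), the sets in example 1 form a front family, and every $G$-valued solution is causal.

*Proof.* For $u\in G$ and $|q|\le1/\alpha$,
$$a_j\cdot(u-F(u)q)-b_j+z_j\cdot q=(a_j\cdot u-b_j)-(F(u)^Ta_j-z_j)\cdot q\ge0 .$$
Equality holds if constraint $j$ is active at $u$. This proves causality and shows that $G(q)$ is nonempty.

Let $\ell$ be a linear functional bounded below on $G$. By linear programming duality, it attains its minimum at some $u^*$ and is a nonnegative combination of the normals active there. Those constraints are also active at $u^*-F(u^*)q\in G(q)$. Hence
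$$\min_{G(q)}\ell=\ell(u^*-F(u^*)q),$$
which is affine in $q$.

If $\ell$ is unbounded below on $G$, it is unbounded below on every $G(q)$, since these sets have the same recession cone. The two sides of (1) are therefore polyhedra with the same support function. ∎

The next lemma gives a constant independent of the number and sizes of the cells.

**Lemma 3.** For finitely many normals $a_j$ there is a constant $\kappa$ with the following property. Let $G_K=\{w:a_j\cdot w\ge b_{jK}\ \forall j\}$ for $K\in P$. Let $Y_K\in G_K$ and $M\in\sum_P|K|G_K$. Then there are $X_K\in G_K$ such that
$$\sum_P|K|X_K=M,\qquad \|X-Y\|_P\le\kappa\Big|M-\sum_P|K|Y_K\Big| .$$
For $m=1$, one can take $\kappa=1$.

*Proof.* For each choice of signs $s_j=\pm1$, the cone $\{\xi:s_j\,a_j\cdot\xi\ge0\ \forall j\}$ has a finite set of unit generators. These cones cover $\mathbb R^m$. Let $\mathcal R$ be the union of their generating sets.

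Define $1/\kappa$ as the least value of $\operatorname{dist}(0,\operatorname{conv}S)$ over nonempty $S\subset\mathcal R$ with $0\notin\operatorname{conv}S$. For $m=1$, we have $\mathcal R=\{\pm1\}$ and $\kappa=1$.

Write $M=\sum|K|X_K'$ with $X_K'\in G_K$. For each $K$, use the generators of a single cone to write
$$X_K'-Y_K=\sum_{e\in\mathcal R}c_{K,e}\,e,\qquad c_{K,e}\ge0 .$$
For any numbers $t_e\in[0,1]$, put $X_K=Y_K+\sum_et_ec_{K,e}\,e$. For fixed $K$ and $j$, the nonzero terms $c_{K,e}\,a_j\cdot e$ have the same sign. So $a_j\cdot X_K$ lies between $a_j\cdot Y_K$ and $a_j\cdot X_K'$, and $X_K\in G_K$.

Let $c_e=\sum_K|K|c_{K,e}$ and $\Delta=M-\sum|K|Y_K=\sum_ec_e\,e$. Choose $(g_e)$ to minimize $\sum g_e$ subject to $0\le g_e\le c_e$ and $\sum g_e\,e=\Delta$. The convex hull of its support does not contain $0$. Otherwise, subtracting a small multiple of a vanishing convex combination would decrease $\sum g_e$. It follows that $\sum g_e\le\kappa|\Delta|$.

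Take $t_e=g_e/c_e$, with $t_e=0$ if $c_e=0$. Then $\sum|K|X_K=M$ and $\|X-Y\|_P\le\sum g_e\le\kappa|\Delta|$. ∎

### Proof of Theorem 1(c)

On a level-$l$ patch, the prescribed total equals $\sum_P|K|Z_K^l$. Since $W^l$ is a nearest point, Lemma 3 gives
$$\|W^l-u^l\|_P\le\|Y^l-u^l\|_P+\kappa\|Z^l-Y^l\|_P.\tag{9}$$
Now $Y_K^l$ is the projection of $Z_K^l$ onto a convex set containing $u_K^l$. Both $|Y_K^l-u_K^l|$ and $|Z_K^l-Y_K^l|$ are therefore at most $|Z_K^l-u_K^l|$. So the right side of (9) is at most $\kappa'\|Z^l-u^l\|_P$, with $\kappa'=1+\kappa$.

If $m=1$, then $Y_K^l$ lies between $Z_K^l$ and $u_K^l$. The two distances add up to $|Z_K^l-u_K^l|$, so we may take $\kappa'=1$.

Finally, $Z^l-u^l=W^{l-1}-u^{l-1}+\delta^l$. Summing over the patches and unchanged cells in $A_{l-1}$ gives
$$\|W^l-u^l\|_{A_l}\le\kappa'\big(\|W^{l-1}-u^{l-1}\|_{A_{l-1}}+\|\delta^l\|_{A^+}\big).$$
Iterating and using statement 3 of Lemma 1 proves (3), with $C=(\kappa')^{d+1}$. ∎

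## 5. The Euler equations

### States as matrices

Choose real symmetric matrices $\sigma_1,\dots,\sigma_d$ of size $2^d$ satisfying $\sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}I$. For example, take
$$\sigma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(d-i)} .$$
Then $\sigma(\mathbf m)=\sum m_i\sigma_i$ satisfies $\sigma(\mathbf m)^2=|\mathbf m|^2I$. Identify $u=(\rho,\mathbf m,E)$ with the symmetric matrix
$$\mathsf X(u)=\begin{pmatrix}\rho I&\sigma(\mathbf m)\\ \sigma(\mathbf m)&2EI\end{pmatrix}.$$
Diagonalizing $\sigma(\mathbf m)$ shows that $\mathsf X(u)$ is positive semidefinite exactly when $u\in G$.

The linear space $\mathcal J=\mathsf X(\mathbb R^{d+2})$ contains $I$. Direct multiplication shows that it is closed under squaring. By polarization it is closed under $X\circ Y=XY+YX$, and hence under
$$TXT=\tfrac12\big(T\circ(T\circ X)-T^2\circ X\big).$$
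It also contains all polynomials in any of its elements, and hence their inverses and positive square roots when these exist.

For positive semidefinite matrices, the Bures distance is defined by
$$\beta(X,Y)^2=\operatorname{tr}X+\operatorname{tr}Y-2\operatorname{tr}(X^{1/2}YX^{1/2})^{1/2}.$$
We use two published facts.

- $\beta$ is a metric. It equals the minimum of $\|B-B'\|_F$ over real matrices of equal size, possibly rectangular, with $BB^T=X$ and $B'B'^T=Y$ [14, 17].
- $\|X^{1/2}-Y^{1/2}\|_F^2\le\operatorname{tr}|X-Y|$ (the Powers–Størmer inequality [15]).

Together these give the first inequality in (4). The second follows from
$$\|BB^T-B'B'^T\|_F\le2\|B'\|_F\|B-B'\|_F+\|B-B'\|_F^2 .$$
Concatenating optimal factors gives, for weights $\omega_K\ge0$,
$$\beta\Big(\sum\omega_KX_K,\sum\omega_KY_K\Big)^2\le\sum\omega_K\,\beta(X_K,Y_K)^2.\tag{10}$$
In particular, $\beta^2$ is jointly convex.

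**Lemma 4.** Let $Y_K\in G$ for $K\in P$, let $S=\sum_P|K|Y_K$, and let $M\in G$. There are $X_K\in G$ with
$$\sum_P|K|X_K=M,\qquad D_P(X,Y)=\beta(M,S).$$
If $S$ is invertible, one may take
$$X_K=TY_KT,\qquad T=S^{-1/2}(S^{1/2}MS^{1/2})^{1/2}S^{-1/2}.\tag{11}$$
No admissible choice with total $M$ is nearer to $Y$.

*Proof.* Suppose $S$ is invertible. Then $T\in\mathcal J$, so each $X_K$ is a positive semidefinite element of $\mathcal J$. Their total is $TST=M$. Using the factors $TY_K^{1/2}$ and $Y_K^{1/2}$ gives
$$D_P(X,Y)^2\le\operatorname{tr}\big((T-I)S(T-I)\big)=\operatorname{tr}M+\operatorname{tr}S-2\operatorname{tr}(TS)=\beta(M,S)^2 .$$
If $S$ is singular, apply this to $Y_K+\eta I$ and let $\eta\downarrow0$. A subsequence converges, because the admissible tuples with total $M$ form a compact set. The reverse inequality, for every admissible choice, is (10). ∎

### The error recursion

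On a level-$l$ patch, put
$$M=\sum_P|K|W_K^{l-1},\qquad S=\sum_P|K|Y_K^l,\qquad M^*=\sum_P|K|u_K^{l-1}=\sum_P|K|u_K^l .$$
Lemma 4 and (10) give
$$D_P(W^l,Y^l)\le\beta(M,M^*)+\beta(M^*,S)\le D_P(W^{l-1},u^{l-1})+D_P(Y^l,u^l).$$
Therefore
$$D_P(W^l,u^l)\le D_P(W^{l-1},u^{l-1})+2D_P(Y^l,u^l).\tag{12}$$
Apply Minkowski's inequality over the patches and unchanged cells of $A_{l-1}$, and iterate. For any admissible targets, we obtain
$$D_A(W,\bar u(\Delta t))\le D_{A^+}(U,\bar u(0))+2\sum_{l=1}^LD_{A^+}(Y^l,u^l).\tag{13}$$

### Proof of Theorem 2(i)

For $Y_K^l=\Pi_GV_K^l$, we have $|Y_K^l-u_K^l|\le|V_K^l-u_K^l|\le\varepsilon_K$. By (4) and (13),
$$D_A(W,\bar u(\Delta t))^2\le C_d\|\varepsilon\|_{A^+}.$$
The second inequality in (4) and Cauchy–Schwarz give (5). ∎

### Causality and proof of Theorem 2(ii)

Put $a=1-v\cdot q$. Then
$$u-F(u)q=(a\rho,\ a\rho v-pq,\ aE-p\,v\cdot q),\qquad E=\frac{r^2|v|^2}2+\frac{r^2c^2}{\gamma(\gamma-1)} .$$
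When $a>0$ and $|c||q|\le a$, define
$$\xi=r\sqrt a,\qquad y=r\sqrt a\Big(v-\frac{c^2q}{\gamma a}\Big),\qquad \zeta=rc\sqrt{\frac{2a}{\gamma(\gamma-1)}-\frac{c^2|q|^2}{\gamma^2a}} .$$
The last radicand is at least $a(\gamma+1)/(\gamma^2(\gamma-1))>0$. Expanding gives
$$u-F(u)q=\big(\xi^2,\ \xi y,\ (|y|^2+\zeta^2)/2\big).$$
Equivalently,
$$\mathsf X(u-F(u)q)=BB^T,\qquad B=B(w,q)=\begin{pmatrix}\xi I&0\\ \sigma(y)&\zeta I\end{pmatrix}.\tag{14}$$
If $|v|+|c|\le\alpha$ and $|q|<1/\alpha$, the conditions on $a$ hold. Since $G$ is closed, (14) proves the causality claim in example 2.

For $w\in\mathcal K$ and $|q|\le1/\alpha$, we have $a\ge\frac12+|c||q|$. So $B$ is smooth near this compact convex parameter set, and is Lipschitz in $w$ uniformly in $q$.

By (14), the predicted integrand in (8) lies in $G$. Its $\beta$-distance from the exact integrand is at most $C|\tilde w-w|$. Jensen's inequality for $\beta^2$ gives
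$$\beta(Y_K^l,u_K^l)\le C\sup_{K\times[0,\Delta t]}|\tilde w-w| .$$
Substitution in (13) proves (6). The proof of Theorem 1(a) applies to any admissible local targets. ∎

## 6. Proof of Theorem 3

Write $K_j=[jh,(j+1)h]$.

**(i)** Take a smooth $G$-valued bump of mass $\mu>0$ supported in $K_0$, with exact averages and exact flux data. At time $\Delta t$ the bump lies in $K_N$. The net numerical outflow from $I=[-(N-1)h,Nh]$ must therefore be $\mu$.

Now replace $U_{K_0}$ by zero and keep all other data. If neither endpoint flux of $I$ changed, the new mass in $I$ would be $-\mu$, contradicting IDP. So one of these fluxes depends on $U_{K_0}$. Both endpoints are at distance $\Delta t-h$ from $K_0$.

**(ii)** Let $g(x,t)=\cos(\pi(x-t)/h)$. Its cell averages are $0$ at $t=0$ and $\pm2/\pi$ at $t=h/2$.

Since $G$ is not a polytope, it has extreme points $e_n\to e\in G$ with $e_n\ne e$. Write $e_n=e+t_n\xi_n$ with $|\xi_n|=1$. After passing to a subsequence, $\xi_n$ converges and $0<2t_n\le t_{n-1}$. The exact solution
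$$u=e+t_n(1+g)\,\xi_{n-1}$$
takes values in the segment $[e,e_{n-1}]\subset G$.

Take exact flux data and $U_K=e_n$ in every cell. Then $\varepsilon_K=t_n|\xi_n-\xi_{n-1}|=o(t_n)$. Any conservative IDP update has mean $e_n$. Since $e_n$ is extreme, $W_K=e_n$ in every cell. The error in each cell is thus $(2/\pi-o(1))t_n$. This contradicts (3) with $A$ the whole mesh.

**(iii)** Use a periodic Cartesian grid with an even number of cells per direction, and $\Delta t=h/2$. The shear flow
$$\rho=1,\qquad v=(1,\delta g(x_1,t),0,\dots,0),\qquad p=\delta^2$$
is an exact Euler solution. It is causal with $\alpha=2$ for small $\delta>0$. Take exact flux data and $U_K=(1,\mathbf e_1,\frac12)$. Then
$$\varepsilon_K=\delta^2\big(\tfrac14+\tfrac1{\gamma-1}\big).$$

The linear functional $\psi=E-m_1+\rho/2$ is nonnegative on $G$, and satisfies $2\rho\psi\ge|\mathbf m-\rho\mathbf e_1|^2$ there. It vanishes at every $U_K$. Conservation and IDP force $\psi(W_K)=0$, and hence $m_2=0$, in every cell.

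The exact new averages have $m_2=\pm2\delta/\pi$. The error is therefore at least a fixed multiple of $\varepsilon_K^{1/2}$ as $\delta\to0$.

**(iv)** Use the orthonormal Legendre basis for polynomials of degree at most $r$ on $[0,1]$. Evaluation at $1$ and at $0$ is represented by the vectors
$$a_i=\sqrt{2i+1},\qquad b_i=(-1)^i\sqrt{2i+1},\qquad 0\le i\le r .$$
They satisfy $|a|^2=|b|^2=(r+1)^2$ and $|a\cdot b|=r+1$. The nonzero eigenvalues of $aa^T-bb^T$ are
$$\pm\sqrt{|a|^4-(a\cdot b)^2}=\pm1/\nu_r .$$
So there is a polynomial $Q$ of degree at most $r$ with $\int_0^1Q^2=1$ and $Q(1)^2-Q(0)^2=1/\nu_r$.

Put $u_0^h(x)=\chi(x)\,h^{2r}Q(x/h)^2$, where $\chi\ge0$ is a fixed smooth cutoff equal to a positive constant near $0$. The polynomial factor has uniformly bounded coefficients for $h\le1$. So these data are uniformly smooth, and they take values in $[0,1]$ if $\chi$ is small enough.

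With the fluxes $u_0^h(0)$ and $u_0^h(h)$, the new average on $K_0$ would be
$$\chi(0)\,h^{2r}(1-\nu/\nu_r)<0 .$$
To make it nonnegative, one of these two fluxes must change by at least $\chi(0)h^{2r}(\nu/\nu_r-1)/(2\nu)$. ∎

## 7. Physical boundaries

Theorems 1 and 2 extend to a bounded polytopal domain $\Omega$, with the same constants, if the boundary fluxes may also be corrected. The boundary condition supplies $\mathcal F_K$ on $\partial\Omega$.

Restrict the fronts to $\Omega$, and split each patch into face-connected components. A component with no face on $\partial\Omega$ meeting its cube is treated as before. The others are treated as follows.

*Standard version.* Prescribe as total the Euclidean projection of $\sum_P|K|Z_K^l$ onto $\sum_P|K|G_K^l$. This set is closed and convex by (1), and it contains $\sum_P|K|Y_K^l$. Projection does not increase the distance to that point, so (9) still holds.

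*Euler version, with an inflow or outflow face.* Set $W^l=Y^l$. Then (12) is immediate.

*Euler version, with only solid walls.* Here the exact and numerical wall fluxes of mass and energy vanish. With $M$ and $S$ as in §5, replace the matrix $T$ in (11) by
$$T=\operatorname{diag}\big(\sqrt{\rho_M/\rho_S}\,I,\ \sqrt{E_M/E_S}\,I\big)\in\mathcal J .$$
Vanishing denominators are handled by the limit used in Lemma 4. This choice conserves mass and energy exactly.

Let $\Theta(u)=2^{d/2}(\sqrt\rho,\sqrt{2E})$. The computation in Lemma 4 gives $D_P(W^l,Y^l)\le|\Theta(M)-\Theta(S)|$. The map $\Theta$ is 1-Lipschitz for $\beta$, because its components are the Frobenius norms of the two block rows of any factor. It takes the same value on the exact patch totals at levels $l-1$ and $l$. The triangle inequality and (10) give (12) again.

In each case, the imbalance $\sum_Pr_K$ is assigned to a boundary face of the component, choosing an inflow or outflow face if there is one. In the Euler version, only the momentum flux is changed at solid walls. The remaining proofs are unchanged.

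## 8. Scope

If strict admissibility is wanted and the $U_K$ lie in the interior of $G$, replace $W$ by $(1-\eta)W+\eta U$ with any small $\eta>0$. This update is still local and conservative, and it lies in the interior of $G$.

Unlike the limiter of [1], the correction acts on the fluxes of a complete step. It removes the time-step restriction imposed by admissibility. An explicit underlying method still has its own linear stability limit.

As in [1, 10], the accuracy results are one-step estimates in terms of the errors in the supplied data. They do not assert convergence of the fully coupled nonlinear scheme or an entropy inequality. No numerical experiments are reported here.

## References

1. S. Ding, S. Cui, R. Abgrall, K. Wu, *Invariant domain preservation for hybrid point-value and cell-average discretizations of hyperbolic equations on general meshes*, arXiv:2609.10476.
2. X. Zhang, C.-W. Shu, *On maximum-principle-satisfying high order schemes for scalar conservation laws*, J. Comput. Phys. 229 (2010).
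3. E. A. Johnson, J. A. Rossmanith, *Outflow positivity limiting for hyperbolic conservation laws. Part I*, arXiv:1212.4695.
4. S. Cui, S. Ding, K. Wu, *On optimal cell average decomposition for high-order bound-preserving schemes of hyperbolic conservation laws*, SIAM J. Numer. Anal. 62 (2024).
5. Z. Xu, *Parametrized maximum principle preserving flux limiters for high order schemes solving hyperbolic conservation laws: one-dimensional scalar problem*, Math. Comp. 83 (2014).
6. J.-L. Guermond, M. Nazarov, B. Popov, I. Tomas, *Second-order invariant domain preserving approximation of the Euler equations using convex limiting*, arXiv:1710.00417.
7. B. Fanizza, F. Renac, *Invariant domain preserving limiting of time explicit and time implicit discretizations for systems of conservation laws*, arXiv:2605.08038.
8. S. Lee, S. Lee, C. Liu, *Optimization-based cell average limiters as metric projections*, arXiv:2610.33449.
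9. J.-L. Guermond, *Locally conservative redistribution limiting and applications to the approximation of conservation equations, Part II*, arXiv:2606.22839.
10. Y. Wu, Z. Sun, *PACL: Patch-based Admissibility and Conservative Limiting framework for bound-preserving compact single-step DG methods for hyperbolic conservation laws*, arXiv:2611.33574.
11. J. Gopalakrishnan, J. Schöberl, C. Wintersteiger, *Mapped tent pitching schemes for hyperbolic systems*, arXiv:1604.01081.
12. M. Shashkov, B. Wendroff, *The repair paradigm and application to conservation laws*, J. Comput. Phys. 198 (2004).
13. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos, *Sensitivity theorems in integer linear programming*, Math. Programming 34 (1986).
14. R. Bhatia, T. Jain, Y. Lim, *On the Bures–Wasserstein distance between positive definite matrices*, Expo. Math. 37 (2019).
15. R. T. Powers, E. Størmer, *Free states of the canonical anticommutation relations*, Comm. Math. Phys. 16 (1970).
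16. K. Wu, X. Zhang, C.-W. Shu, *High order numerical methods preserving invariant domain for hyperbolic and related systems*, arXiv:2512.09116.
17. I. Olkin, F. Pukelsheim, *The distance between two random vectors with given dispersion matrices*, Linear Algebra Appl. 48 (1982).
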